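\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}

\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\PK}{\mathscr{P\!K}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\ot}{\otimes}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{preremark}[theorem]{Remark}
\newenvironment{remark}{\begin{preremark}\rm}{\end{preremark}}
\newenvironment{proof}{\noindent{\sc Proof:} }{\hfill$\Box$\par\medskip}

\title{A formula for limits of small presheaves}
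\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\V$ be a locally presentable symmetric monoidal closed category, and
$\K$ a possibly large $\V$-category. Day and Lack proved that the
$\V$-category $\PK$ of small presheaves on $\K$ is complete as soon as it
has limits of representables. We give a short direct proof, by writing any
limit of small presheaves as a small colimit of limits of representables.
The same formula deals with limits of bounded size, and with functors into
any locally presentable $\V$-category.
\end{abstract}

Limits of presheaves on a small category are computed pointwise and cause no
difficulty. Over a large category $\K$ one usually keeps only the
\emph{small} presheaves, that is, the small colimits of representables,
since these make up the free cocompletion $\PK$. Limits may then be lost: on
a large discrete category, even the terminal presheaf is not small.

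The main theorem of Day and Lack \cite[Theorem~3.8]{DL} says that such a
failure can always be seen on the representables, and that this remains true
for categories enriched in any locally presentable symmetric monoidal closed
category $\V$. We prove their theorem, in the same generality, from the
formula
$$\{\phi,S\}\;\cong\;\int^{W\in\G}\{W,YJ\}\ot TW .$$
Here $S$ is a diagram of small presheaves, $Y$ is the Yoneda embedding,
$J:\B\to\K$ is the inclusion of a small full subcategory, $\G$ is a small
category of weights on $\B$, and the $TW$ are objects of $\V$. Much as the
distributive law turns a product of sums into a sum of products, the formula
turns a limit of colimits of representables into a colimit of limits of
representables. Since small presheaves are closed under small colimits, the
theorem follows.

For $\V=\Set$, results of this type go back to Freyd's work on petty and
lucid functors \cite{Freyd}, which Rosick\'y \cite{Rosicky} related to small
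ones. Karazeris, Rosick\'y, and Velebil \cite{KRV} treated cocompletions
under other classes of colimits. Chorny and Leoncini \cite{CL} have recently
studied an enriched form of Freyd's solution set condition; we have seen
only excerpts of their preprint, and the comparison below does not cover it.

The proofs known to us for general $\V$ are those of \cite{DL}. The first
establishes completeness of $\PK$ three times over: for $\K\op$ locally
presentable, then for $\K$ a free completion, and finally in general. The
last step embeds $\PK$ coreflectively in $\PP(\PP(\K\op)\op)$, using a
criterion for $\PP F$ to have a right adjoint. The second, in
\cite[Section~4]{DL}, again uses a free completion and a coreflection,
together with Kelly's theorem that $\lambda$-continuous weights on a
$\lambda$-complete category are $\lambda$-flat. The proof below has no
preliminary cases, and uses no completion of $\K$, no coreflection, and no
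flatness. Nor does it assume the theory of locally presentable
$\V$-categories. Beyond the elementary calculus of weighted limits, it
quotes just two textbook facts about ordinary categories.

The ingredients are not new. That a functor preserving sufficiently filtered
colimits is a Kan extension from the presentable objects belongs to Kelly's
theory \cite{Kelly-amiens}, and drives \cite[Proposition~3.4]{DL}; we prove
the instance we need. Passing to functors on a small subcategory is the idea
of \cite[Proposition~3.7]{DL}. Testing on representables whether restriction
preserves smallness is the idea of \cite[Proposition~3.3]{DL}, which Lack
and Tendas develop under the name of virtual left adjoints; see in particular
\cite[Proposition~4.19]{LT}. Our contribution is to combine these ideas in
one calculation on the given diagram, which makes the intermediate
categories and their completeness theorems unnecessary.

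Section~\ref{sect:review} fixes notation, and Section~\ref{sect:small}
records two standard properties of small functors. The theorem is proved in
Section~\ref{sect:limits}. The remaining sections are by-products:
Section~\ref{sect:bounded} concerns limits of bounded size, and
Section~\ref{sect:M} functors with values in a locally presentable
$\V$-category.

\section{Background on enriched and presentable categories}
\label{sect:review}

Throughout, $\V$ is a symmetric monoidal closed category whose underlying
ordinary category $\V_0$ is locally presentable. Categories, functors, and
naturality are enriched over $\V$ unless called ordinary, and a subscript
$0$ denotes the underlying ordinary category. A \emph{weight} is a functor
$W:\B\to\V$ with $\B$ small, and $\{W,X\}$ is the $W$-weighted limit of $X$.
When $X$ takes values in $\V$, this is the hom-object $[\B,\V](W,X)$. We use
freely the Yoneda lemma, the pointwise computation of limits and colimits in
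$[\B,\V]$, and the fact that limits commute with limits and colimits with
colimits \cite{Kelly-book}. Filtered colimits, and their preservation,
always refer to the underlying ordinary categories and functors.

Let $\E$ be a complete and cocomplete ordinary category, and $\lambda$ a
regular cardinal. An object $E$ is \emph{$\lambda$-presentable} if $\E(E,-)$
preserves $\lambda$-filtered colimits. The category $\E$ is \emph{locally
$\lambda$-presentable} if it has a set of $\lambda$-presentable objects such
that every object is a $\lambda$-filtered colimit of members of this set. A
\emph{strong generator} is a set of objects $E$ for which the $\E(E,-)$
jointly reflect isomorphisms. The two facts we quote are these.
\begin{enumerate}[(A)]
\item $\E$ is locally $\lambda$-presentable if and only if it has a strong
generator consisting of $\lambda$-presentable objects
\cite[Theorem~1.20]{AR}.
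\item A $\lambda$-small colimit of $\lambda$-presentable objects is
$\lambda$-presentable \cite[Proposition~1.16]{AR}. Consequently each object
of a locally presentable category is $\lambda$-presentable for all
sufficiently large $\lambda$.
\end{enumerate}

Fix a strong generator $\Gamma$ of $\V_0$. Using (B), fix also a regular
cardinal $\alpha$ such that $P$ and $Q\ot P$ are $\alpha$-presentable for
all $P,Q\in\Gamma$; a similar choice is made in \cite{KL}. From now on
$\lambda$ denotes a regular cardinal with $\lambda\ge\alpha$.

\section{Small functors and their supports}
\label{sect:small}

Let $F:\A\to\V$ be a functor and $\D$ a small full subcategory of $\A$. The
action of $F$ on hom-objects induces a map
\begin{equation}\label{eq:counit}
\int^{D\in\D}\A(D,A)\ot FD\longrightarrow FA ,
\end{equation}
natural in $A$ and in any parameter on which $F$ depends. By the Yoneda
lemma it is invertible when $A\in\D$, and also when $F$ is represented by an
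object of $\D$. We say that $\D$ \emph{supports} $F$ if \eqref{eq:counit} is
invertible for every $A$, so that $F$ is the left Kan extension of its
restriction to $\D$. The functor $F$ is \emph{small} if it has such a
support.

\begin{lemma}\label{lem:support}
Any set of small functors $\A\to\V$ has a common support, and a small
pointwise colimit of small functors is small.
\end{lemma}

\begin{proof}
Both sides of \eqref{eq:counit} preserve small pointwise colimits in $F$, so
the functors supported by a given $\D$ are closed under these colimits. If
$\D$ supports $F$, then \eqref{eq:counit} exhibits $F$ as such a colimit of
the $\A(D,-)$ with $D\in\D$. Hence every small full subcategory containing
$\D$ supports $F$ too. A union of supports is therefore a common support,
and a common support for the values of a diagram supports its colimit.
\end{proof}

The small functors $\K\op\to\V$ are the objects of $\PK$; we regard their
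supports as subcategories of $\K$. The hom-object $\PK(F,G)$ is the end
$\int_A[FA,GA]$, which reduces to the small end $\int_{B\in\B}[FB,GB]$ when
$\B$ supports $F$. We write $Y:\K\to\PK$ for the Yoneda embedding.

\begin{lemma}\label{lem:pointwise}
For a weight $\phi:\C\to\V$ and a functor $S:\C\to\PK$, the limit
$\{\phi,S\}$ exists in $\PK$ if and only if the presheaf
$L:A\mapsto\{\phi,(S-)A\}$ is small, and it is then $L$.
\end{lemma}

\begin{proof}
Evaluation at $A$ is $\PK(YA,-)$, which preserves limits, so the limit can
only be $L$. If $L$ is small, then each
$\PK(F,-)\cong\int_{B\in\B}[FB,(-)B]$ sends its pointwise limit cone to a
limit cone, since limits commute with limits. Thus $L$ is the limit in
$\PK$.
\end{proof}

\section{Completeness of $\PK$}
\label{sect:limits}

Local presentability of $\V_0$ enters only through the following lemma.

\begin{lemma}\label{lem:presentable}
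Let $\B$ be small. Then $[\B,\V]_0$ is locally $\lambda$-presentable, and
for each $\lambda$-presentable object $W$ of it, the functor
$\{W,-\}:[\B,\V]\to\V$ preserves $\lambda$-filtered colimits.
\end{lemma}

\begin{proof}
Since $[\B,\V]_0(P\ot\B(B,-),X)\cong\V_0(P,XB)$, the objects $P\ot\B(B,-)$
with $P\in\Gamma$ and $B\in\B$ are $\lambda$-presentable and form a strong
generator. So (A) gives the first claim.

The functors $\V_0(P,-)$ with $P\in\Gamma$ preserve $\lambda$-filtered
colimits and jointly reflect isomorphisms. Hence a functor into $\V_0$
preserves $\lambda$-filtered colimits provided that its composites with all
of them do. Now for $P,Q\in\Gamma$ we have, naturally in $Z$ and $X$,
$$\V_0(Q,[P,Z])\cong\V_0(Q\ot P,Z),\qquad
\V_0(P,\{W,X\})\cong[\B,\V]_0(W,[P,X-]).$$
The first isomorphism shows that each $[P,-]$ preserves $\lambda$-filtered
colimits, and the second then shows that $\{W,-\}$ does.
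\end{proof}

This is all the preparation that the theorem requires.

\begin{theorem}[Day--Lack]\label{thm:main}
For any $\V$-category $\K$, the following are equivalent:
\begin{enumerate}[(a)]
\item $\PK$ has all small weighted limits;
\item $\PK$ has the limit $\{W,YJ\}$ for every weight $W:\B\to\V$ and every
functor $J:\B\to\K$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (a) implies (b). Assume (b), and let $\phi:\C\to\V$ be a weight and
$S:\C\to\PK$ a functor. We must show that their pointwise limit $L$ is
small. Choose a common support $J:\B\to\K$ for the presheaves $SC$, and
define $T:[\B,\V]\to\V$ by
$$TX=\Bigl\{\phi,\ \int^{B\in\B}XB\ot(S-)B\Bigr\}.$$
Because $\B$ supports every $SC$, we have, naturally in $A$,
\begin{equation}\label{eq:factor}
LA\cong T\bigl(\K(A,J-)\bigr).
\end{equation}

By Lemma~\ref{lem:presentable} and (B), we may choose $\lambda$ so that
$\phi$ is $\lambda$-presentable in $[\C,\V]_0$. We may then choose a small
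full subcategory $\G$ of $[\B,\V]$, consisting of $\lambda$-presentable
objects, such that every $X\in[\B,\V]$ is a $\lambda$-filtered colimit of
objects of $\G$. Consider the map \eqref{eq:counit} for $T$ and $\G$:
\begin{equation}\label{eq:T}
\int^{W\in\G}\{W,X\}\ot TW\longrightarrow TX .
\end{equation}
It is invertible for $X\in\G$. Both sides preserve $\lambda$-filtered
colimits in $X$, since $\{\phi,-\}$ and the $\{W,-\}$ do so by
Lemma~\ref{lem:presentable}, while tensors and coends preserve all colimits.
It is therefore invertible for every $X$.

Putting $X=\K(A,J-)$ and using \eqref{eq:factor}, we obtain, naturally in
$A$,
\begin{equation}\label{eq:formula}
LA\cong\int^{W\in\G}\{W,\K(A,J-)\}\ot TW .
\end{equation}
Each presheaf $A\mapsto\{W,\K(A,J-)\}$ is the pointwise limit $\{W,YJ\}$,
and so is small by (b) and Lemma~\ref{lem:pointwise}. Formula
\eqref{eq:formula} exhibits $L$ as the colimit of these presheaves, weighted
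by the restriction of $T$ to the small category $\G$. Thus $L$ is small by
Lemma~\ref{lem:support}.
\end{proof}

When $\K$ is complete, $\{W,YJ\}$ is the representable $Y\{W,J\}$, and so we
have:

\begin{corollary}
Completeness of $\K$ implies that of $\PK$.
\end{corollary}

\begin{remark}
The one step that depends on the size hypothesis on $\V$ cannot be dispensed
with. Let $\V$ be merely complete, cocomplete, and symmetric monoidal
closed, so that Section~\ref{sect:small} still applies. Then
Theorem~\ref{thm:main} holds for all $\K$ if and only if, for every weight
$\phi:\C\to\V$, every small $\B$, and every $R:\C\to[\B\op,\V]$, the functor
$$T:[\B,\V]\to\V,\qquad TX=\Bigl\{\phi,\int^B XB\ot(R-)B\Bigr\}$$
is small. For sufficiency, take $\G$ in the proof above to be a support of
$T$. For necessity, take $\K=[\B,\V]\op$, which is complete and so satisfies
(b). Each $X\mapsto XB$ is a representable presheaf on $\K$, so each
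$X\mapsto\int^B XB\ot(RC)B$ is a small one, and $T$ is a pointwise limit of
these.
\end{remark}

\section{Limits of bounded size}
\label{sect:bounded}

In the proof of Theorem~\ref{thm:main} the cardinal $\lambda$ depends on
$\phi$ alone, and not on $\K$ or $S$. This gives a bounded version of the
theorem. It corresponds to the case of $\lambda$-small limits in
\cite[Proposition~4.4]{DL}, which is derived there from Kelly's theorem on
flatness. Call a weight $W:\B\to\V$ \emph{$\lambda$-presentable} if it is so
as an object of $[\B,\V]_0$.

\begin{proposition}
If $\PK$ has those limits of representables whose weights are
$\lambda$-presentable, then it has all limits whose weights are
$\lambda$-presentable.
\end{proposition}

\begin{proof}
If $\phi$ is $\lambda$-presentable, we may use the given $\lambda$ in the
proof of Theorem~\ref{thm:main}. Every weight $W$ occurring in
\eqref{eq:formula} is then $\lambda$-presentable.
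\end{proof}

\section{Other codomains}
\label{sect:M}

Let $\M$ be a locally presentable $\V$-category in the sense of
\cite{Kelly-amiens}. We need only that $\M$ is complete and cocomplete, and
that for some regular cardinal $\mu$ there is a set $\Delta$ of objects $M$
for which the functors $\M(M,-):\M\to\V$ preserve $\mu$-filtered colimits
and jointly reflect isomorphisms. Supports and smallness for functors
$\K\op\to\M$ are defined by \eqref{eq:counit}, with $\ot$ now denoting the
tensor of an object of $\M$ by an object of $\V$.

If $\B$ supports a presheaf $F:\K\op\to\V$, then it supports $F\ot M$ for
every $M\in\M$, because $-\ot M$ preserves colimits. Also, a functor
$G:\K\op\to\M$ supported by $\B$ is a coend of the functors
$\K(-,B)\ot GB'$ with $B,B'\in\B$. The proof of Lemma~\ref{lem:support} thus
applies to functors into $\M$. The next result is \cite[Theorem~8.5]{DL},
whose original proof repeats the three stages of the first proof of
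Theorem~\ref{thm:main}.

\begin{theorem}
If $\PK$ is complete, then the small functors $\K\op\to\M$ are closed under
small pointwise limits, and so form a complete $\V$-category.
\end{theorem}

\begin{proof}
Let $\phi:\C\to\V$ be a weight, and $S$ a $\C$-indexed diagram of small
functors with common support $J:\B\to\K$ and pointwise limit $L$. Choose
$\lambda\ge\mu$ so that $\phi$ is $\lambda$-presentable. For $M\in\Delta$ we
have
$$\M(M,\{\phi,Z\})\cong\{\phi,\M(M,Z-)\}$$
naturally in $Z\in[\C,\M]$, and the right side preserves $\lambda$-filtered
colimits in $Z$ by Lemma~\ref{lem:presentable}. Hence
$\{\phi,-\}:[\C,\M]\to\M$ preserves them too.

Define $T:[\B,\V]\to\M$ and $\G$ as in the proof of Theorem~\ref{thm:main}.
Once again \eqref{eq:T} is invertible on $\G$ and both its sides preserve
$\lambda$-filtered colimits, so \eqref{eq:formula} holds. This presents $L$
as a small coend of the functors $\{W,YJ\}\ot TW'$ with $W,W'\in\G$. These
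are small because the $\{W,YJ\}$ are, and so $L$ is small. It is then the
limit among small functors, as in Lemma~\ref{lem:pointwise}.
\end{proof}

\begin{thebibliography}{10}

\bibitem{AR}
J.~Ad\'amek and J.~Rosick\'y.
\newblock {\em Locally presentable and accessible categories}.
\newblock London Math. Soc. Lecture Note Series 189. Cambridge University
Press, 1994.

\bibitem{CL}
B.~Chorny and G.~Leoncini.
\newblock On the enriched approximate completeness.
\newblock Preprint, arXiv:2610.33543, 2026.

\bibitem{DL}
B.~J. Day and S.~Lack.
\newblock Limits of small functors.
\newblock {\em J. Pure Appl. Algebra}, 210(3):651--663, 2007.
\newblock Numbering as in arXiv:math/0610439.

\bibitem{Freyd}
P.~Freyd.
\newblock Several new concepts: lucid and concordant functors, pre-limits,
pre-completeness, the continuous and concordant completions of categories.
\newblock In {\em Category Theory, Homology Theory and their Applications,
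III}, pages 196--241. Springer, 1969.

\bibitem{KRV}
P.~Karazeris, J.~Rosick\'y, and J.~Velebil.
\newblock Completeness of cocompletions.
\newblock {\em J. Pure Appl. Algebra}, 196(2-3):229--250, 2005.

\bibitem{Kelly-amiens}
G.~M. Kelly.
\newblock Structures defined by finite limits in the enriched context, I.
\newblock {\em Cahiers Topologie G\'eom. Diff\'erentielle}, 23(1):3--42, 1982.

\bibitem{Kelly-book}
G.~M. Kelly.
\newblock Basic concepts of enriched category theory.
\newblock {\em Repr. Theory Appl. Categ.}, 10, 2005.

\bibitem{KL}
G.~M. Kelly and S.~Lack.
\newblock $\V$-Cat is locally presentable or locally bounded if $\V$ is so.
\newblock {\em Theory Appl. Categ.}, 8:555--575, 2001.

\bibitem{LT}
S.~Lack and G.~Tendas.
\newblock Virtual concepts in the theory of accessible categories.
\newblock arXiv:2205.11056, 2022.

\bibitem{Rosicky}
J.~Rosick\'y.
\newblock Cartesian closed exact completions.
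\newblock {\em J. Pure Appl. Algebra}, 142(3):261--270, 1999.

\end{thebibliography}

\end{document}
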